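\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\law}{law}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Global Solvability of Coupled Forward-Backward SDEs with Random Coefficients under a Sharp H\"ormander-Type Condition}
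\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupled forward-backward SDEs with random coefficients are shown to be uniquely solvable, in all dimensions and on arbitrary time intervals, when the Markovian part of the noise is uniformly elliptic or spans the space together with its first Lie brackets. No monotonicity, smallness or time regularity is assumed. The decoupling field satisfies a gradient estimate that does not involve the regularity of the terminal value, and this yields global solutions of degenerate backward SPDE systems of Burgers type. If brackets of length three are needed, uniqueness can fail.
\end{abstract}

\section{Introduction}

Throughout, $B$ and $W$ are independent $d_1$-dimensional Wiener processes on a complete probability space $(\Omega,\bar\sF,\bP)$. We write $\{\bar\sF_t\}$ for the augmented filtration of $(B,W)$, $\{\sF_t\}$ for that of $W$ alone, and $\sP$ for the predictable $\sigma$-algebra of $\{\sF_t\}$. Repeated indices are summed. Given $T>0$, we study the forward-backward stochastic differential equation (FBSDE)
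\begin{equation}\label{FBSDE}
\left\{\begin{aligned}
dX_s&=b(s,X_s,Y_s,Z_s)\,ds+\sigma_k(s,X_s,Y_s)\,dB^k_s+\theta_k(s,X_s,Y_s)\,dW^k_s,\\
-dY_s&=f(s,X_s,Y_s,Z_s)\,ds-Z_s\,d(B,W)_s,\qquad s\in[t,T];\\
X_t&=\xi,\qquad Y_T=G(X_T),
\end{aligned}\right.
\end{equation}
for $X\in\bR^d$, $Y\in\bR^{d_2}$ and $Z\in\bR^{d_2\times 2d_1}$. As in Qiu \cite{Qiu}, the data may depend on $W$ in an arbitrary adapted way, and $B$ is the Markovian part of the noise:

\medskip
$(\cA0)$ The coefficients $b,\sigma,\theta,f$ are $\sP$-measurable and $G$ is $\sF_T$-measurable, for fixed values of $(x,y,z)$.
\medskip

One looks for a \emph{decoupling field}, that is, a random field $u$ with $Y_s=u(s,X_s)$. Formally, $u$ and a second field $v$ solve the quasi-linear system of backward SPDEs (BSPDEs)
\begin{equation}\label{BSPDE}
\left\{\begin{aligned}
-du&=\Big[\tfrac12(\sigma^i_k\sigma^j_k+\theta^i_k\theta^j_k)D_{ij}u+\theta^j_kD_jv^k+b^jD_ju+f\Big]dt-v^k\,dW^k_t;\\
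u(T,x)&=G(x),
\end{aligned}\right.
\end{equation}
whose coefficients are evaluated at $y=u$ and $z=(Du\,\sigma,\,v+Du\,\theta)$.

When the coefficients do not depend on $(y,z)$, the system is linear. Qiu \cite{Qiu} proved that $u(t,\cdot)$ is then smooth for $t<T$ if the fields $\sigma_k$ and their iterated brackets span $\bR^d$ uniformly, however long the brackets are. In the coupled case $Du$ obeys an equation of Riccati type and may blow up, as it does for the Burgers equation. The question is whether the smoothing due to $B$ prevents this. The following example shows what is at stake.

\begin{exam}\label{exam}
Let $d_2=1$, $f=0$ and $\theta=0$.

\smallskip\noindent
(i) Take $dX=Y\,ds+dB$, $X_0=0$ and $G(x)=\tanh(x-B_T)$, which violates $(\cA0)$. Each root of $y=\tanh(Ty)$ gives a solution with $Y\equiv y$, and there are three roots when $T>1$. So ellipticity is of no use if the data may depend on the elliptic noise.

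\smallskip\noindent
(ii) For $\eps>0$ and a function $c$ on $\bR$, take
\begin{equation}\label{eq-exam}
dX^1=dB^1,\qquad dX^2=Y\,ds+\eps c(X^1)\,dB^2,\qquad G(x)=\tanh(x_2/\eps).
\end{equation}
H\"ormander's condition holds both for $c(x_1)=\sin x_1$ and for $c(x_1)=1-\cos x_1$, with brackets of length two and three respectively. We shall see that the first system is well posed for all $\eps$ and $T$. The second has two solutions from the origin when $T=1$ and $\eps$ is small.
\end{exam}

We prove that \eqref{FBSDE} is uniquely solvable for every $T$ in two situations. In the first, $\sigma$ is uniformly elliptic and all the coefficients in \eqref{FBSDE} are arbitrary Lipschitz functions with the usual growth. In the second, the fields $\sigma_k$ and $[\sigma_j,\sigma_k]$ span $\bR^d$, the noise coefficients do not depend on $y$, and the drift $b(t,x,y)$ may point in any direction. This second situation is critical. During a time $\ell$ the noise moves a distance of order $\ell$ along a first bracket, and so does the drift. It is thus analogous to the Burgers equation with dissipation $(-\Delta)^{1/2}$, for which global regularity is known and is lost under weaker dissipation \cite{KNS}; see also \cite{CV,Sil}.

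Coupled FBSDEs are well posed on short intervals \cite{Ant}. On arbitrary intervals, they have been solved under monotonicity or weak coupling \cite{HuPeng,PT,PW}, and for deterministic coefficients and elliptic noise \cite{MPY,Del}. The latter results rest on estimates for parabolic PDEs. Carrying that method over to random coefficients was a main motivation for the theory of degenerate BSPDEs \cite{MaYong,HMY}. The global results obtained in this direction \cite{Zhang,MYZ,MWZZ} require sign or compatibility conditions and are largely one-dimensional. In higher dimensions, Fromm and Imkeller \cite{FI} reduce global solvability to a Lipschitz bound for $u$. For degenerate Markovian systems with singular behaviour, see \cite{CD}. H\"ormander's theorem \cite{Hor} has been extended to linear stochastic equations in \cite{Kry,Qiu}. Recent work on BSPDEs with random coefficients includes Schauder estimates \cite{LTY} and viscosity solutions of stochastic Hamilton--Jacobi--Bellman equations \cite{Qiu26}. To the best of our knowledge, our elliptic result is the first analogue of Delarue's theorem \cite{Del} for random coefficients, and our hypoelliptic result is new even for deterministic ones.

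The proof uses no regularity theory for PDEs. Since $Y$ has bounded energy, there is a time scale on which two solutions issued from nearby points both have almost constant $Y$. On that scale, the laws of their forward components given $W$ are close in total variation to the laws of two explicit Wiener polynomials. These laws overlap, so the two values of $Y$ nearly agree. This gives a modulus of continuity for $u$, and a second use of the conditional laws turns it into a Lipschitz bound.

Several ingredients are borrowed. Choosing a scale of small energy is a familiar device for parabolic systems \cite{Str}, and passing from small oscillation to a gradient bound is familiar for critical equations \cite{CV}. The regularity of laws is obtained by the freezing method of \cite{FP,DR}. The proof of Lemma \ref{lem-ibp} follows \cite{NP,BKZ}.

Section 2 contains the assumptions and the main theorems. Section 3 studies laws of second-order Wiener polynomials. In Section 4 we prove the gradient estimate and solve \eqref{FBSDE} and \eqref{BSPDE}. Section 5 contains the counterexample.

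\section{Preliminaries and main results}

For a measure $\mu$ on $\bR^d$, $\|\mu\|$ is its total variation norm. For probability measures $\mu$ and $\mu'$, their \emph{overlap} is
\[
\|\mu\wedge\mu'\|=\inf_{S}\{\mu(S)+\mu'(S^c)\}=1-\tfrac12\|\mu-\mu'\|.
\]
We fix a smooth even probability density $\chi$ supported in the unit ball and put $\chi_r=r^{-d}\chi(\cdot/r)$. We write $E_s=E[\,\cdot\,|\bar\sF_s]$ and $[\sigma_j,\sigma_k]=D\sigma_k\,\sigma_j-D\sigma_j\,\sigma_k$.

Let $K,\lambda>0$. The following bounds are required for all values of the arguments.

\medskip
$(\cA1)$ The functions $b,\sigma,\theta,f$ are $K$-Lipschitz in $(x,y,z)$, and
\[
|b|+|f|\le K(1+|y|+|z|),\qquad |\sigma|+|\theta|\le K(1+|y|),\qquad |G|\le K.
\]
The function $G$ is Lipschitz in $x$, with some constant independent of $\omega$.
\medskip

We assume in addition one of the next two conditions.

\medskip
$(\cH_1)$ $\sum_k|e\cdot\sigma_k|^2\ge\lambda$ for all unit vectors $e\in\bR^d$.

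\medskip
$(\cH_2)$ The fields $\sigma,\theta$ do not depend on $y$, their derivatives $D\sigma,D\theta$ are $K$-Lipschitz in $x$, the drift $b$ does not depend on $z$, and
\[
\sum_k|e\cdot\sigma_k|^2+\sum_{j,k}|e\cdot[\sigma_j,\sigma_k]|^2\ge\lambda\quad\text{for all unit vectors }e\in\bR^d.
\]

We set $\kappa=\frac12$ under $(\cH_1)$, $\kappa=1$ under $(\cH_2)$, and $\gamma=1/(6d)$. Unless stated otherwise, constants depend only on $K,\lambda,T$ and the dimensions. In particular, they do not depend on the Lipschitz constant of $G$.

A solution of \eqref{FBSDE} is an $\{\bar\sF_s\}$-progressive triple, with $X$ and $Y$ continuous, such that $E[\sup_s(|X_s|^2+|Y_s|^2)+\int_t^T|Z_s|^2ds]<\infty$. By the growth conditions on $f$ and $G$, the basic estimate for backward SDEs gives, for every solution,
\begin{equation}\label{eq-bmo}
|Y_s|^2+E_s\int_s^T|Z_r|^2\,dr\le C\quad\text{a.s.},\qquad s\in[t,T].
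\end{equation}

\begin{defn}
A decoupling field on $[t_0,T]$ is a family of $\sF_t\otimes\mathcal B(\bR^d)$-measurable functions $u(t,\cdot)$, $t\in[t_0,T]$, which are Lipschitz in $x$ uniformly in $(\omega,t)$ and have the following property. For all $t\in[t_0,T]$ and $\xi\in L^2(\Omega,\bar\sF_t)$, equation \eqref{FBSDE} has exactly one solution, and $Y_s=u(s,X_s)$ a.s.\ for each $s\in[t,T]$.
\end{defn}

\begin{defn}\label{def-bspde}
Let $\rho(x)=\exp(-\sqrt{1+|x|^2})$. A solution of \eqref{BSPDE} is a pair $(u,v)$ of $\sP\otimes\mathcal B(\bR^d)$-measurable fields such that $u$ is continuous, $u$ and $Du$ are bounded, $E\int_0^T\!\int|v|^2\rho\,dx\,dt<\infty$, and the equation holds when tested against functions in $C_c^\infty(\bR^d)$.
\end{defn}

The first main result collects Theorem \ref{thm-grad}, Corollary \ref{cor-global} and Proposition \ref{prop-bspde}.

\begin{thm}\label{thm-main}
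Assume $(\cA0)$, $(\cA1)$, and either $(\cH_1)$ or $(\cH_2)$. Let $T>0$ be arbitrary.

\smallskip\noindent
(i) There is a decoupling field $u$ on $[0,T]$. In particular, FBSDE \eqref{FBSDE} has a unique solution for every initial condition.

\smallskip\noindent
(ii) For each $t<T$, almost surely,
\begin{equation}\label{eq-grad}
|u(t,x)-u(t,x')|\le C(T-t)^{-\kappa}|x-x'|,\qquad x,x'\in\bR^d.
\end{equation}
(iii) If $(\cH_2)$ holds and $f$ does not depend on $z$, then system \eqref{BSPDE} has a unique solution, and its first component is $u$.
\end{thm}

The second shows that longer brackets cannot be admitted.

\begin{thm}\label{thm-counter}
Let $c(x_1)=1-\cos x_1$ and $T=1$. For small $\eps>0$, the FBSDE given by \eqref{eq-exam}, with $f=0$ and $X_0=0$, has a solution with $Y_0\ge\frac12$ and another with $Y_0\le-\frac12$.
\end{thm}

\begin{rmk}
For smooth fields, the spanning condition in $(\cH_2)$ is condition $(\cH)$ of \cite{Qiu} with $n_0=1$. The system in Theorem \ref{thm-counter} has $\sigma_2+[\sigma_1,[\sigma_1,\sigma_2]]=(0,\eps)$, so it satisfies that condition with $n_0=2$. It also satisfies all our other hypotheses. Thus the linear H\"ormander-type theorem holds for every $n_0$, while its coupled counterpart holds exactly for $n_0\le1$. We do not claim that every individual system with $n_0\ge 2$ is ill posed, and we do not treat degenerate $\sigma$ depending on $y$.
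\end{rmk}

We recall the local theory; see \cite{Ant,Del,MWZZ,FI}.

\begin{lem}\label{lem-local}
Assume $(\cA0)$ and $(\cA1)$. For each $\Lambda$ there is $\tau_0=\tau_0(\Lambda)>0$ with the following property. If $u$ is a decoupling field on $[t_0,T]$, where $t_0=T$ is allowed, and $u(t_0,\cdot)$ is $\Lambda$-Lipschitz, then $u$ extends to a decoupling field on $[(t_0-\tau_0)^+,T]$.
\end{lem}

Indeed, the noise coefficients do not depend on $z$. So the Picard map for the problem on $[t,t_0]$ with terminal function $u(t_0,\cdot)$ is a contraction if $t_0-t\le\tau_0$, and $Y_t$ is an a.s.\ Lipschitz function of $\xi$. For $\xi=x$ the iterates are adapted to the filtration generated by $W$ and $B_\cdot-B_t$, so $u(t,x):=Y_t$ is $\sF_t$-measurable. Existence on $[t,T]$ follows by pasting. Uniqueness follows because every solution satisfies $Y_{t_0}=u(t_0,X_{t_0})$.

\section{Laws of second-order Wiener polynomials}

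This section concerns the model for condition $(\cH_2)$. Let $\sigma_k,\tilde\sigma_k:[0,1]\to\bR^d$ and $Q_k:[0,1]\to\bR^{d\times d}$ be deterministic bounded measurable functions with $|\sigma_k|,|Q_k|\le K$. Suppose that for all $r$ and all unit vectors $e$,
\begin{equation}\label{eq-nondeg}
\sum_k|e\cdot\tilde\sigma_k(r)|^2+\sum_{j,k}|e\cdot(Q_k\sigma_j-Q_j\sigma_k)(r)|^2\ge\lambda/4.
\end{equation}
For $\ell>0$ define
\begin{equation}\label{eq-F}
F=\ell^{-1/2}\int_0^1\tilde\sigma_k(r)\,dB^k_r+\int_0^1\!\!\int_0^rQ_k(r)\sigma_j(r')\,dB^j_{r'}\,dB^k_r .
\end{equation}

\begin{prop}\label{prop-gauss}
(i) There are constants $\ell_0,C>0$ such that, for $\ell\le\ell_0$,
\[
\|\law(F+h)-\law(F)\|\le C|h|^\gamma,\qquad h\in\bR^d.
\]
(ii) For every $N$ there are $p_N,\ell_N>0$ such that, for $\ell\le\ell_N$ and $|h|\le N$,
\[
\|\law(F+h)\wedge\law(F)\|\ge p_N.
\]
\end{prop}

Let $H=L^2(0,1;\bR^{d_1})$. For $e\in\bR^d$, put $a_e=(\ell^{-1/2}e\cdot\tilde\sigma_k)_k\in H$, and define a symmetric operator $A_e$ on $H$ by
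\[
(A_e\phi)^j(r)=\int_0^re\cdot Q_j(r)\sigma_k(r')\,\phi^k(r')\,dr'+\int_r^1e\cdot Q_k(r')\sigma_j(r)\,\phi^k(r')\,dr'.
\]
Then $\|A_e\|\le C_A|e|$ for a constant $C_A$. Replacing $B$ by $B+\int_0^\cdot\phi$ in $e\cdot F$ adds a constant, leaves the double integral unchanged, and turns the kernel $a_e$ of the single integral into
\[
L(\phi)e:=a_e+A_e\phi .
\]
We first find a shift for which the linear map $L(\phi):\bR^d\to H$ is uniformly injective. Singular values are denoted by $s_1\ge s_2\ge\cdots$.

\begin{lem}\label{lem-rank}
There are constants $c_0,\ell_0>0$ such that, for $\ell\le\ell_0$, some $\phi\in H$ with $\|\phi\|\le1$ satisfies $\|L(\phi)e\|\ge c_0|e|$ for all $e$.
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that there is a constant $c_1>0$ such that
\begin{equation}\label{eq-sd}
s_d(A_e)\ge c_1\qquad\text{whenever }|e|=1\text{ and }\ell\|a_e\|^2\le\lambda/16 .
\end{equation}
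Writing $\int_r^1=\int_0^1-\int_0^r$, we see that $A_e$ differs by an operator of rank at most $d$ from the Volterra operator $\mathcal V$ with kernel
\[
V_{jk}(r,r')=e\cdot\big(Q_j(r)\sigma_k(r')-Q_k(r')\sigma_j(r)\big),\qquad r'<r.
\]
Hence $s_d(A_e)\ge s_{2d}(\mathcal V)$.

By Chebyshev's inequality and \eqref{eq-nondeg}, we have $\sum_{j,k}|V_{jk}(r,r)|^2\ge\lambda/8$ on a set of measure at least $\frac12$. Divide the bounded range of $(\sigma,Q)$ into finitely many cells of diameter $\eps$. By the pigeonhole principle, there are a set $I\subset[0,1]$ of measure $|I|\ge c(\eps)>0$, a pair $(j,k)$ and a number $\varkappa$ such that
\[
|\varkappa|\ge(\lambda/8)^{1/2}/d_1,\qquad |V_{jk}(r,r')-\varkappa|\le C\eps\quad(r,r'\in I).
\]
Compress $\mathcal V$ to the $k$th input component and the $j$th output component, both on $I$. Up to an operator of norm $C\eps|I|$, the result is $\varkappa$ times the integration operator on $L^2(I)$. The latter is unitarily equivalent to integration on $L^2(0,|I|)$, whose singular values are $2|I|/((2n-1)\pi)$. Therefore
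\[
s_{2d}(\mathcal V)\ge|I|\Big(\frac{2|\varkappa|}{(4d-1)\pi}-C\eps\Big),
\]
and a small fixed $\eps$ gives \eqref{eq-sd}.

\emph{Step 2.} Put $\ell_0=\lambda/(16(1+C_A)^2)$. We construct $\phi_i$ with $\|\phi_i\|\le i/d$ and $s_i(L(\phi_i))\ge\delta_i$ for $i=1,\dots,d$, where the $\delta_i>0$ are constants. Start from $\phi_0=0$ and $\delta_0=1$. Given $\phi_i$ with $i<d$, write $L=L(\phi_i)$. Let $U$ be the span of the first $i$ right singular vectors of $L$, and let $e$ be the next one. Fix a small $\eta\in(0,1/d)$.

If $\|Le\|\ge\eta^2$, take $\phi_{i+1}=\phi_i$. Otherwise $\|a_e\|\le1+C_A$, so \eqref{eq-sd} applies. Since $\dim LU<d$, there is a unit vector $\psi\in H$ with $\operatorname{dist}(A_e\psi,LU)\ge c_1$. Take $\phi_{i+1}=\phi_i+\eta\psi$. For a unit vector $w=e'+te$ with $e'\in U$,
\[
L(\phi_{i+1})w=Le'+tLe+\eta A_{e'}\psi+\eta tA_e\psi .
\]
Estimating this directly, and then after projecting onto $(LU)^\perp$, we get
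\[
\|L(\phi_{i+1})w\|\ge\max\big\{\delta_i|e'|-\eta^2-C_A\eta,\ \ \eta c_1|t|-\eta^2-C_A\eta|e'|\big\}.
\]
Let $\varrho=\min\{\frac12,c_1/(4C_A)\}$. For $\eta$ small, depending only on $\delta_i,c_1,C_A$, the first expression is at least $\delta_i\varrho/2$ when $|e'|\ge\varrho$. The second is at least $\eta c_1/8$ when $|e'|<\varrho$. The min-max principle now bounds $s_{i+1}(L(\phi_{i+1}))$ from below. The lemma follows with $\phi=\phi_d$.
\end{proof}

\begin{lem}\label{lem-ibp}
Let the kernel of the single integral in \eqref{eq-F} be given by an arbitrary linear map $e\mapsto a_e\in H$. Suppose that $\|L(\phi)e\|\ge Rc_0|e|$ for all $e$, where $R\ge1$ and $\|\phi\|\le1$. Then
\[
\|\law(F+h)-\law(F)\|\le C(|h|/R)^\gamma .
\]
\end{lem}

\begin{proof}
Let $\psi_1,\dots,\psi_d$ be an orthonormal basis of the range of $L(\phi)$, and let $\xi_i=\int\psi_i\,dB$. Conditionally on the part of $B$ independent of $\xi$, the vector $F$ is a quadratic polynomial in $\xi$. Let $\Gamma$ be the matrix with columns $\Gamma_i$ defined by $e\cdot\Gamma_i=\langle L(\phi)e,\psi_i\rangle$. Then $\|\Gamma^{-1}\|\le1/(Rc_0)$, and
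\[
\partial_{\xi_i}(e\cdot F)=e\cdot\Gamma_i+\int A_e\psi_i\,dB-\langle A_e\psi_i,\phi\rangle .
\]
Put $\tilde F=\Gamma^{-1}F$, $J=\partial_\xi\tilde F$ and $\Delta=\det J$. The entries of $J$ are affine functions, with bounded coefficients, of a standard Gaussian vector of dimension at most $d^2$. The derivatives $\partial_\xi J$ are bounded. Moreover, $J$ is the identity matrix at a point of the unit ball, namely the projection of $\phi$. Norms on polynomials of degree at most $d$ in $d^2$ variables are equivalent, so $E\Delta^2\ge c>0$.

The Carbery--Wright inequality \cite{CW} states that a polynomial $P$ of degree at most $d$ in a Gaussian vector satisfies $\bP(|P|\le\eps)\le C_d\,\eps^{1/d}(EP^2)^{-1/(2d)}$. Thus, for $\eps\in(0,1]$ and $w=\Delta^2/(\Delta^2+\eps^2)$,
\[
E(1-w)\le\bP(|\Delta|\le\sqrt\eps)+\eps\le C\eps^{1/(2d)} .
\]
Let $\varphi\in C_b^1(\bR^d)$ satisfy $|\varphi|\le1$, and let $y,h'\in\bR^d$. Since $J\operatorname{adj}J=\Delta\,\mathrm{Id}$,
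\[
w\,D\varphi(\tilde F+y)h'=\partial_\xi\big[\varphi(\tilde F+y)\big]\,\frac{\Delta\,(\operatorname{adj}J)h'}{\Delta^2+\eps^2}.
\]
Gaussian integration by parts in $\xi$ bounds the expectation of this by $C|h'|\eps^{-2}$. Integrating over $y$ along the segment from $0$ to $h'$ gives
\[
|E\varphi(\tilde F+h')-E\varphi(\tilde F)|\le C\big(\eps^{1/(2d)}+|h'|\eps^{-2}\big).
\]
Take $h'=\Gamma^{-1}h$ and $\eps=|h'|^{1/3}$. The case $|h'|>1$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gauss}]
Assertion (i) follows from the two lemmas with $R=1$.

For (ii), let $R\ge1$ and $R^2\ell\le\ell_0$. Lemma \ref{lem-rank}, applied with $R^2\ell$ in place of $\ell$, gives $\phi$ with $\|\phi\|\le1$ and $\|a_e+A_e(R\phi)\|\ge Rc_0|e|$. Let $\bQ$ be the Cameron--Martin measure under which $B-R\int_0^\cdot\phi$ is a Wiener process. Under $\bQ$, Lemma \ref{lem-ibp} applies to $F$ with zero shift. For $R=R(N)$ large and $|h|\le N$, the $\bQ$-laws of $F$ and $F+h$ therefore have overlap at least $\frac12$.

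Thus for any Borel set $S$, one of the events $\{F\in S\}$ and $\{F+h\notin S\}$ has $\bQ$-probability at least $\frac14$. Since $E(d\bQ/d\bP)^2\le e^{R^2}$, the Cauchy--Schwarz inequality shows that this event has $\bP$-probability at least $e^{-R^2}/16$.
\end{proof}

\section{H\"ormander-type theorem for coupled equations}

In this section we assume $(\cA0)$, $(\cA1)$, and either $(\cH_1)$ or $(\cH_2)$.

\begin{thm}\label{thm-grad}
Any decoupling field on $[t_0,T]$ satisfies \eqref{eq-grad} for $t\in[t_0,T)$, with $C$ independent of $t_0$.
\end{thm}

Fix such a field $u$, a time $t\in[t_0,T)$ and points $x,x'$. Let $(X,Y,Z)$ and $(X',Y',Z')$ be the solutions starting from $(t,x)$ and $(t,x')$. Until the end of the proof of Theorem \ref{thm-grad}, we replace $\bP$ by $\bP(\,\cdot\,|\Omega_0)$, where $\Omega_0\in\sF_t$ is an arbitrary event of positive probability. None of the constants will depend on $\Omega_0$. A bound for $E|Y_t-Y'_t|$ is therefore an almost sure bound for $|u(t,x)-u(t,x')|$.

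Put
\[
\sG_s=\sF_T\vee\sigma(B_r:r\le s),\qquad \cE(r,s)=E\int_r^s(1+|Z|^2+|Z'|^2)\,dr'.
\]
Then $B$ is a $\{\sG_s\}$-Wiener process. By $(\cA0)$, the coefficients and the functions $u(r,\cdot)$ are $\sG_s$-measurable at \emph{all} times $r$. By \eqref{eq-bmo}, there is a constant $C_0$ such that
\begin{equation}\label{eq-incr}
\cE(t,T)\le C_0,\qquad E|X_r-X_s|^2+E|Y_r-Y_s|^2\le C\,\cE(s,r)\quad(s\le r),
\end{equation}
and the same holds for $(X',Y')$.

We first approximate $X$ over a short interval.

\begin{lem}\label{lem-model}
Let $t\le s<s+\ell\le T$. There is a random vector $\hat X$, with conditional law $\nu$ given $\sG_s$, such that
\begin{align}
E|X_{s+\ell}-\hat X|&\le C\ell^\kappa\,\cE(s,s+\ell)^{1/2},\label{eq-a}\\
E\|\nu-\nu*\chi_r\|&\le C(r/\ell^\kappa)^\gamma+C\ell\qquad(r>0).\label{eq-b}
\end{align}
There is a corresponding pair $\hat X',\nu'$ for $X'$.

Suppose in addition that $E|X_s-X'_s|^2\le C_1\ell^{2\kappa}$, and allow constants to depend on $C_1$. Then $\hat X'$ can be chosen so that, for every $\eta>0$, there are $p(\eta),\ell(\eta)>0$ with
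\begin{equation}\label{eq-c}
\bP\big(\|\nu\wedge\nu'\|\ge p(\eta)\big)\ge1-\eta\qquad\text{if }\ell\le\ell(\eta).
\end{equation}
\end{lem}

\begin{proof}
Integrals without limits are taken over $[s,s+\ell]$.

\emph{Case $(\cH_1)$.} Put
\[
\hat X=X_s+\int\sigma(r,X_s,Y_s)\,dB_r+\int\theta(r,X_s,Y_s)\,dW_r,
\]
and define $\hat X'$ in the same way. Estimate \eqref{eq-a} follows from \eqref{eq-incr} and $E\int|b|\,dr\le C\ell^{1/2}\cE(s,s+\ell)^{1/2}$. The laws $\nu$ and $\nu'$ are Gaussian, with covariances between $\lambda\ell\,\mathrm{Id}$ and $C\ell\,\mathrm{Id}$, and this gives \eqref{eq-b}. Under the additional hypothesis, the difference of their means has $L^2$ norm at most $C\ell^{1/2}$. Chebyshev's inequality gives \eqref{eq-c}.

\emph{Case $(\cH_2)$.} Now $b$ is bounded along solutions. Write $V=(\sigma,\theta)$ and $\beta=(B,W)$, and put
\begin{align*}
\hat X={}&X_s+\int b(r,X_s,Y_s)\,dr+\int V_k(r,X_s)\,d\beta^k_r\\
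&+\int DV_k(r,X_s)\Big(\int_s^rV_j(r',X_s)\,d\beta^j_{r'}\Big)d\beta^k_r .
\end{align*}
We have $E|X_r-X_s|^4\le C\ell^2$ for $r\in[s,s+\ell]$. By Taylor's formula,
\[
V(r,X_r)-V(r,X_s)-DV(r,X_s)\int_s^rV_j(r',X_s)\,d\beta^j_{r'}
\]
has $L^2$ norm at most $C\ell$. The stochastic integrals therefore contribute at most $C\ell^{3/2}$ to the error. By \eqref{eq-incr}, the drift contributes at most $C\ell\,\cE(s,s+\ell)^{1/2}$. Since $\cE(s,s+\ell)\ge\ell$, we obtain \eqref{eq-a}.

Evaluate $\sigma,\theta$ and $Q_k:=D\sigma_k$ at $x=X_s$. Integrating by parts in the term with outer integrator $W$ and inner integrator $B$, we find that, up to a $\sG_s$-measurable vector, $\hat X$ equals
\[
\int\tilde\sigma_k(r)\,dB^k_r+\int\!\!\int_s^rQ_k(r)\sigma_j(r')\,dB^j_{r'}\,dB^k_r,
\]
where the $\sG_s$-measurable kernel $\tilde\sigma$ is
\[
\tilde\sigma_k(r)=\sigma_k(r)+Q_k(r)\int_s^r\theta_j\,dW^j+\Big(\int_r^{s+\ell}D\theta_j\,dW^j\Big)\sigma_k(r).
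\]
By Doob's inequality, $\sup_r|\tilde\sigma(r)-\sigma(r)|\le\sqrt\lambda/2$ outside a $\sG_s$-measurable event of probability at most $C\ell$. Outside that event, \eqref{eq-nondeg} holds after rescaling time, and $\nu$ is a translate of the law of $\ell F$, with $F$ as in \eqref{eq-F}. Proposition \ref{prop-gauss}(i) gives \eqref{eq-b} for $\ell\le\ell_0$. For $\ell>\ell_0$ the estimate is trivial.

Under the additional hypothesis, take $\hat X'=\hat X+h$, where
\[
h=X'_s-X_s+\int\big(b(r,X'_s,Y'_s)-b(r,X_s,Y_s)\big)\,dr .
\]
This differs from the expansion based at $X'_s$ by at most $C\ell^{3/2}$ in $L^2$. So \eqref{eq-a} and \eqref{eq-b} still hold for $\hat X'$. The vector $h$ is $\sG_s$-measurable and $E|h|^2\le C\ell^2$. Chebyshev's inequality and Proposition \ref{prop-gauss}(ii) give \eqref{eq-c}.
\end{proof}

The next lemma passes from the approximation to the process itself. It is here that the criticality of $(\cH_2)$ is overcome: along a solution, the drift is not only bounded but also H\"older continuous in mean square at most times.

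\begin{lem}\label{lem-besov}
Let $t\le s<s+2\tau\le T$. There is $s_1\in[s+\tau,s+2\tau]$ such that the conditional laws $\mu$ and $\mu'$ of $X_{s_1}$ and $X'_{s_1}$ given $\sG_s$ satisfy
\[
E\|\mu-\mu*\chi_{q\tau^\kappa}\|+E\|\mu'-\mu'*\chi_{q\tau^\kappa}\|\le Cq^{\gamma/5},\qquad 0<q\le1.
\]
\end{lem}

\begin{proof}
Let $s_1$ minimize $r\mapsto\cE(s,r)-C_0(r-s)/\tau$ on $[s,s+2\tau]$. This function exceeds $-C_0$ for $r<s+\tau$, and it is at most $-C_0$ at $r=s+2\tau$. Hence $s_1\ge s+\tau$, and minimality gives
\begin{equation}\label{eq-good}
\cE(r,s_1)\le C_0(s_1-r)/\tau,\qquad s\le r\le s_1 .
\end{equation}
Put $r=q\tau^\kappa$, $\psi=\chi_r-\chi_{r/2}$, $w=q^{1/(\kappa+1/4)}$ and $\ell=w\tau$. Note that $r/\ell^\kappa=w^{1/4}$ and $w\le q^{4/5}$. Let $\bar\mu$ be the conditional law of $X_{s_1}$ given $\sG_{s_1-\ell}$. Let $\hat X,\nu$ be given by Lemma \ref{lem-model} on $[s_1-\ell,s_1]$. Since $\mu=E[\bar\mu\,|\sG_s]$, estimates \eqref{eq-a}, \eqref{eq-b} and \eqref{eq-good} yield
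\begin{align*}
E\|\mu*\psi\|\le E\|\bar\mu*\psi\|&\le E\|\nu*\psi\|+\|D\psi\|_{L^1}E|X_{s_1}-\hat X|\\
&\le C\big(w^{\gamma/4}+w\tau+r^{-1}\ell^\kappa w^{1/2}\big)\le Cq^{\gamma/5}.
\end{align*}
Apply this with $2^{-j}q$ in place of $q$ and sum over $j\ge0$. The sum telescopes, and the total variation norm is lower semicontinuous under weak convergence. This proves the bound for $\mu$. The same argument applies to $\mu'$.
\end{proof}

We can now rule out shocks.

\begin{prop}\label{prop-modulus}
For every $\eps>0$ there is $\delta(\eps)>0$ such that, for each $t\in[t_0,T)$, almost surely,
\[
|u(t,x)-u(t,x')|\le\eps\qquad\text{whenever }|x-x'|\le\delta(\eps)(T-t)^\kappa .
\]
\end{prop}

\begin{proof}
Let $n$ be a large integer and suppose that $|x-x'|\le(3^{-2n}(T-t))^\kappa$. For $\tau_j=3^{-n-j}(T-t)$, $j=1,\dots,n$, the intervals $[t+\tau_j,t+3\tau_j]$ have disjoint interiors. So one of these numbers, call it $\tau$, satisfies
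\begin{equation}\label{eq-small}
\cE(t+\tau,t+3\tau)\le C_0/n,\qquad |x-x'|\le\tau^\kappa,\qquad\tau\le3^{-n}T.
\end{equation}
Put $s=t+\tau$. Then $E|X_s-X'_s|^2\le C_1\tau^{2\kappa}$ for a constant $C_1$. Under $(\cH_1)$ this holds because $E|X_s-x|^2+E|X'_s-x'|^2\le C\tau$. Under $(\cH_2)$ it follows from Gronwall's lemma, because the drifts are bounded and the noise coefficients are Lipschitz functions of $x$ alone.

Take $s_1,\mu,\mu'$ from Lemma \ref{lem-besov}, and take $\nu,\nu'$ from the second part of Lemma \ref{lem-model} on $[s,s_1]$. With $r=q\tau^\kappa$,
\begin{align*}
E\|\mu-\nu\|&\le E\|\mu-\mu*\chi_r\|+\|D\chi_r\|_{L^1}E|X_{s_1}-\hat X|+E\|\nu*\chi_r-\nu\|\\
&\le C\big(q^{\gamma/5}+q^{-1}n^{-1/2}+\tau\big).
\end{align*}
The choice $q=n^{-1/4}$, and the same estimate for $X'$, give
\begin{equation}\label{eq-tv}
E\|\mu-\nu\|+E\|\mu'-\nu'\|\le Cn^{-\gamma/20}.
\end{equation}

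The vectors $Y_s,Y'_s$ and the function $u(s_1,\cdot)$ are $\sG_s$-measurable. Integrating the triangle inequality against $\mu\wedge\mu'$, we obtain
\begin{align*}
|Y_s-Y'_s|\,\|\mu\wedge\mu'\|&\le\int|Y_s-u(s_1,\cdot)|\,d\mu+\int|Y'_s-u(s_1,\cdot)|\,d\mu'\\
&=E\big[\,|Y_s-Y_{s_1}|+|Y'_s-Y'_{s_1}|\ \big|\,\sG_s\big].
\end{align*}
By \eqref{eq-incr} and \eqref{eq-small}, the right side has expectation at most $Cn^{-1/2}$. Since $Y$ and $Y'$ are bounded, \eqref{eq-tv} gives
\[
E\big[\,|Y_s-Y'_s|\,\|\nu\wedge\nu'\|\,\big]\le Cn^{-\gamma/20}.
\]
Fix $\eta>0$. If $n$ is so large that $2\cdot3^{-n}T\le\ell(\eta)$, then \eqref{eq-c} and the backward equation on $[t,s]$ give
\[
E|Y_t-Y'_t|\le E|Y_s-Y'_s|+C\sqrt\tau\le C\big(\eta+p(\eta)^{-1}n^{-\gamma/20}+3^{-n/2}\big).
\]
This is at most $\eps$ if we choose first $\eta$ and then $n$. The proposition follows with $\delta(\eps)=3^{-2n\kappa}$, using the continuity of $u(t,\cdot)$ to treat all $x,x'$ at once.
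\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-grad}]
Let $\Lip u(t)$ be the essential supremum over $\omega$ of the Lipschitz constant of $u(t,\cdot)$, and put
\[
N=\sup_{t_0\le t<T}(T-t)^\kappa\Lip u(t)<\infty .
\]
We show that $N$ cannot exceed a constant. Let $\delta,q,\eps\in(0,1)$ be constants to be chosen. Fix $t$, and put
\[
\Lambda=2N(T-t)^{-\kappa},\qquad \tau=(\delta/\Lambda)^{1/\kappa},\qquad r=q\tau^\kappa=q\delta/\Lambda .
\]
If $N$ is large in terms of $\delta$ and $\eps$, then for every $t$,
\[
\Lambda\ge1,\qquad\tau\le\min\{\delta^2,(T-t)/4\},\qquad r\le\delta(\eps)\big((T-t)/2\big)^\kappa .
\]
For $s\in[t,t+2\tau]$ it follows that $\Lip u(s)\le\Lambda$. By Proposition \ref{prop-modulus}, $u(s,\cdot)$ also varies by at most $\eps$ over distances at most $r$.

Take $s_1$ and $\mu$ from Lemma \ref{lem-besov} with $s=t$. Write $h=x'-x$, $\Delta X=X'-X$, and similarly for the other quantities. Let $M=\sup_{t\le s\le s_1}E|\Delta X_s|^2$. Since $|\Delta Y_s|\le\Lambda|\Delta X_s|$, the stability estimate for backward SDEs gives $E\int_t^{s_1}|\Delta Z|^2ds\le C\Lambda^2M$.

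The forward equation now bounds $E|\Delta X_s-h|^2$ by $C\tau\Lambda^2M$ under $(\cH_1)$, and by $C(\tau+\tau^2\Lambda^2)M$ under $(\cH_2)$. In both cases the bound is at most $C\delta^2M$. For small $\delta$ this implies $M\le4|h|^2$, and so
\[
E|\Delta X_{s_1}-h|\le C\delta|h|,\qquad E\int_t^{s_1}|\Delta f|\,ds\le C\sqrt\tau\,\Lambda|h|\le C\delta\Lambda|h| .
\]
Consider the $\sG_t$-measurable function $\varphi(y)=u(s_1,y+h)-u(s_1,y)$. We have
\[
\Delta Y_t=E_t\Big[\Delta Y_{s_1}+\int_t^{s_1}\Delta f\,ds\Big],\qquad |\Delta Y_{s_1}-\varphi(X_{s_1})|\le\Lambda|\Delta X_{s_1}-h| .
\]
As $\bar\sF_t\subset\sG_t$, it follows that
\[
E|\Delta Y_t|\le E\Big|\int\varphi\,d\mu\Big|+C\delta\Lambda|h| .
\]
Now $|\varphi|\le\Lambda|h|$, and
\[
|\varphi*\chi_r|\le|h|\,\|u(s_1,\cdot)*D\chi_r\|_\infty\le C|h|\eps/r,
\]
because $D\chi_r$ has integral zero. Splitting $\mu=(\mu-\mu*\chi_r)+\mu*\chi_r$ and using Lemma \ref{lem-besov}, we conclude that
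\[
E|\Delta Y_t|\le C\Lambda|h|\Big(\delta+q^{\gamma/5}+\frac{\eps}{q\delta}\Big).
\]
Choose $\delta$ and $q$, and then $\eps$, so that the right side is at most $\Lambda|h|/4$. Then $(T-t)^\kappa\Lip u(t)\le N/2$ for all $t$. This contradicts the definition of $N$ if $N$ is large.
\end{proof}

\begin{cor}\label{cor-global}
There is a decoupling field on $[0,T]$.
\end{cor}

\begin{proof}
Lemma \ref{lem-local} gives a decoupling field on some interval $[t_1,T]$ with $t_1<T$. By Theorem \ref{thm-grad}, any extension to $[t_0,T]$ with $t_0\le t_1$ satisfies $\Lip u(t_0)\le C(T-t_1)^{-\kappa}$. So Lemma \ref{lem-local} can be applied repeatedly with a fixed step.
\end{proof}

It remains to relate $u$ to the backward SPDE. We use the following case of \cite[Theorem 2.2 and Proposition 4.4]{Qiu}. Suppose that the coefficients and data are independent of $(y,z)$ and have bounded $x$-derivatives of all orders, that $f$ and $G$ vanish outside a ball, and that the spanning condition in $(\cH_2)$ holds. Then \eqref{BSPDE} has a solution that is square integrable in $(\omega,t)$ with values in every Sobolev space $H^n$, and
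\begin{equation}\label{eq-FK}
u(t,x)=E_t\Big[G(X^{t,x}_T)+\int_t^Tf(s,X^{t,x}_s)\,ds\Big].
\end{equation}

\begin{prop}\label{prop-bspde}
Assume $(\cH_2)$, and let $f$ be independent of $z$. Then \eqref{BSPDE} has a unique solution in the sense of Definition \ref{def-bspde}, and its first component is the decoupling field.
\end{prop}

\begin{proof}
The decoupling field satisfies $|u(t,x)-E[u(s,x)|\sF_t]|\le C'\sqrt{s-t}$ for $t\le s$, where $C'$ may depend on $G$. So $u(\cdot,x)$ is a uniform limit of processes that are continuous martingales between the points of a partition and whose jumps tend uniformly to zero. Together with the Lipschitz bound, this gives a version of $u$ that is continuous in $(t,x)$. The fields $\tilde b=b(t,x,u)$ and $\tilde f=f(t,x,u)$ are then predictable, bounded and Lipschitz in $x$, and \eqref{eq-FK} holds for the data $(\tilde b,\sigma,\theta,\tilde f,G)$.

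\emph{Existence.} Mollify these data in $x$ at scale $1/n$, and cut off $\tilde f$ and $G$ smoothly outside a ball of radius $n$. For large $n$ the spanning condition persists, and we let $(u_n,v_n)$ solve the resulting linear equations. By \eqref{eq-FK}, $u_n$ and $Du_n$ are uniformly bounded, and $u_n(t,x)\to u(t,x)$ in $L^2(\Omega)$.

Let $\|\cdot\|_\rho$ be the norm of $L^2(\rho\,dx)$. Apply It\^o's formula to $\|u_n\|_\rho^2$ and integrate by parts once. This gives
\[
E\int_0^T\|v_n\|_\rho^2\,dt\le C'+C'E\int_0^T\|v_n\|_\rho\,dt .
\]
A subsequence of $v_n$ therefore converges weakly to some $v$, while $Du_n\to Du$ weakly. The mollified $\tilde b,\sigma,\theta,D\sigma,D\theta$ converge uniformly, so the tested equation passes to the limit.

\emph{Uniqueness.} Let $(w,z)$ be the difference of two solutions $(u,v)$ and $(u',v')$. It solves the linear equation with drift $b(t,x,u)$, zero terminal value, and a free term bounded by $C'|w|$. We apply It\^o's formula \cite{KR} to $\|w\|_\rho^2$. For a bounded Lipschitz field $c$ we have $|\int w\cdot(c^jD_jw)\rho\,dx|\le C'\|w\|^2_\rho$. Integration by parts thus yields
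\begin{multline*}
E\|w(t)\|_\rho^2+E\int_t^T\big(\|Dw\,\sigma\|_\rho^2+\|z+Dw\,\theta\|_\rho^2\big)ds\\
\le C'E\int_t^T\|w\|_\rho\big(\|w\|_\rho+\|z+Dw\,\theta\|_\rho\big)ds .
\end{multline*}
Young's inequality and Gronwall's lemma give $w=0$, and then $z=0$.
\end{proof}

\section{Non-uniqueness for brackets of length three}

In this section $c(x_1)=1-\cos x_1$ and $T=1$. For $t\in[0,1]$ and $x_2>0$, put
\[
m=t+c(x_1),\qquad \zeta=\frac{x_2}{\eps m^{3/2}},\qquad w(t,x)=\frac{1+t}2\tanh\zeta,
\]
with $\tanh\zeta=1$ when $m=0$. The function $w$ is smooth on $\{x_2>0\}$. It tends to $0$ as $x_2\downarrow0$ when $t>0$. Moreover, $w(0,0,x_2)=\frac12$ and $w(1,x)\le G(x)$.

\begin{lem}\label{lem-barrier}
If $\eps$ is small, then on $\{x_2>0\}$,
\[
\mathcal Nw:=\partial_tw+\tfrac12D_{11}w+\tfrac12\eps^2c^2D_{22}w+wD_2w\ge0 .
\]
\end{lem}

\begin{proof}
By continuity we may assume $m>0$. Constants in this proof are absolute. Since $(c')^2\le2m$ and $|c''|\le1$,
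\[
|\partial_t\zeta|+|D_{11}\zeta|\le C\zeta/m,\qquad (D_1\zeta)^2\le C\zeta^2/m .
\]
The function $h=\tanh$ satisfies $h''=-2hh'$ and $\zeta\le(1+\zeta)h(\zeta)$. Using also $c\le m$, we get
\begin{gather*}
\partial_tw+\tfrac12D_{11}w\ge\frac h2-\frac{C(1+\zeta)^2hh'}m,\\
\tfrac12\eps^2c^2D_{22}w\ge-\frac{hh'}m,\qquad wD_2w\ge\frac{hh'}{4\eps m^{3/2}} .
\end{gather*}
Therefore
\[
\mathcal Nw\ge h\Big[\frac12+\frac{h'}m\Big(\frac1{4\eps\sqrt m}-C(1+\zeta)^2\Big)\Big].
\]
If the inner bracket is negative, then $1/m\le16C^2\eps^2(1+\zeta)^4$. The negative term is then at most $16C^3\eps^2\sup_{\zeta>0}(1+\zeta)^6h'(\zeta)$ in absolute value. This is less than $\frac12$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
We use monotone iteration, as in \cite{AH}. Put $g=\tanh(\cdot/\eps)$ and $N_t=\eps\int_0^tc(B^1_s)\,dB^2_s$. Solutions starting from $X_0=(0,a)$ correspond to fixed points of
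\[
\Phi_a(Y)_t=E_t\,g\Big(a+\int_0^1Y_s\,ds+N_1\Big)
\]
among progressive processes with values in $[-1,1]$. This map is increasing in $Y$ and in $a$, and it is continuous under a.e.\ convergence. Iterating it from $Y\equiv1$ therefore produces a greatest fixed point $Y^a$. This fixed point dominates every $Y$ with $Y\le\Phi_a(Y)$, and it is increasing in $a$.

Let $a>0$ and $X^1=B^1$. Solve $dX^2=w(t,X)\,dt+dN$ from $X_0^2=a$, up to the time $\vartheta>0$ at which $X^2$ reaches $0$, with $\vartheta=1$ if this does not happen. By Lemma \ref{lem-barrier}, $w(t\wedge\vartheta,X_{t\wedge\vartheta})$ is a bounded submartingale.

On $\{\vartheta<1\}$, let $\overline Y$ and $\underline Y$ be the greatest and the least solution of
\[
Y_t=E_t\,g\Big(\int_\vartheta^1Y_s\,ds+N_1-N_\vartheta\Big),\qquad t\ge\vartheta,
\]
obtained by iteration from $1$ and from $-1$. Conditionally on $\bar\sF_\vartheta$, reflecting the increments of $B^2$ after $\vartheta$ preserves the law. Since $g$ is odd, the reflection turns the first sequence of iterates into the negative of the second. Hence $\overline Y_\vartheta=-\underline Y_\vartheta$. As $\overline Y_\vartheta\ge\underline Y_\vartheta$, we get $\overline Y_\vartheta\ge0$.

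Define $\tilde Y_t=w(t,X_t)$ for $t<\vartheta$, and $\tilde Y_t=\overline Y_t$ for $\vartheta\le t<1$. On $\{\vartheta<1\}$ we have $a+\int_0^\vartheta\tilde Y\,ds+N_\vartheta=0$. So $\Phi_a(\tilde Y)=\overline Y$ after $\vartheta$, and $\Phi_a(\tilde Y)_\vartheta\ge0=w(\vartheta,X_\vartheta)$. On $\{\vartheta=1\}$ we have $\Phi_a(\tilde Y)_1=G(X_1)\ge w(1,X_1)$. Since $\Phi_a(\tilde Y)$ is a martingale, it follows that
\[
\tilde Y\le\Phi_a(\tilde Y),\qquad \Phi_a(\tilde Y)_0\ge w(0,0,a)=\tfrac12 .
\]
Consequently $Y^a\ge\tilde Y$, and $Y^a_0\ge\Phi_a(\tilde Y)_0\ge\frac12$.

As $a\downarrow0$, the processes $Y^a$ decrease to a fixed point $Y$ of $\Phi_0$ with $Y_0\ge\frac12$. Replacing $B^2$ by $-B^2$ and changing the sign of $Y$ gives a second fixed point, whose initial value is at most $-\frac12$.
\end{proof}

\end{document}
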